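\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp asymptotics of the frequencies of periodic Toda chains\\ with many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

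\begin{abstract}
\noindent We study the frequencies $(\omega^N_n)_{0<n<N}$ of a periodic Toda chain with $N$ particles at distance $N^{-2}$ from the equilibrium. We express them through the frequencies of two KdV potentials with an error $O(N^{-4})$. This error is optimal and holds for all $0<n<N$, and the potentials need only be bounded in $L^1$. For discretized $C^2$ functions we compute the terms of order $N^{-4}$ and $N^{-5}$. The latter involves the third Hamiltonian of the KdV hierarchy, as conjectured by Bambusi, Kappeler and Paul. For smooth functions we obtain an expansion to all orders in terms of the KdV hierarchy, again uniformly in $n$.
\end{abstract}

\section{Introduction}

This paper is concerned with the frequencies of periodic Toda chains in the limit of many particles. In Flaschka's variables, a state of the chain with $N\ge3$ particles is a pair of $N$-periodic sequences $b_j\in\R$, $a_j>0$, and the Hamiltonian is
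\[
\cH=\frac12\sum_{j=1}^Nb_j^2+\sum_{j=1}^Na_j^2 .
\]
The symplectic leaves are obtained by fixing $\sum b_j$ and $r=(a_1\cdots a_N)^{1/N}$. Each leaf carries global Birkhoff coordinates \cite{HK}. We denote the actions by $I_n$ and the frequencies by $\omega^N_n=\partial_{I_n}\cH$, $0<n<N$. To treat both ends of this range together, put
\[
\omega_n^{N,-}=\omega^N_n,\qquad \omega_n^{N,+}=\omega^N_{N-n}\qquad(1\le n\le N/2).
\]

We also need the KdV hierarchy on $\T=\R/\Z$. Functions on $\T$ are real valued, and a subscript $0$ on a function space indicates mean zero. The Hamiltonians $\cH_j$ of the hierarchy are the coefficients in the expansion of the quasimomentum of $-\partial_x^2+q$, for $q$ of mean zero,
\begin{equation}\label{kexp}
k=\sqrt\lambda-\sum_{j\ge1}4^{-j}\cH_j\,\lambda^{-j-1/2}.
\end{equation}
Thus $\cH_1=\frac12\int q^2$, $\cH_2=\int(\frac12q'^2+q^3)$ and $\cH_3=\int(\frac12q''^2+5qq'^2+\frac52q^4)$. Inversion of \eqref{kexp} defines polynomials $\cE_j$ in $\cH_1,\dots,\cH_j$:
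\begin{equation}\label{lexp}
\lambda=k^2+2\sum_{j\ge1}\cE_j\,(2k)^{-2j},\qquad \cE_1=\cH_1,\quad \cE_2=\cH_2,\quad \cE_3=\cH_3-10\cH_1^2 .
\end{equation}
On each Sobolev space $H_0^{j-1}$, the KdV Birkhoff map is a real analytic diffeomorphism and $\cE_j$ is a function of the actions \cite{KP}. We set
\[
\omega_n^{(j)}(q)=\partial_{I_n}\cE_j,\qquad \Omega_n^{(j)}(q)=\omega_n^{(j)}(q)-(2\pi n)^{2j-1}.
\]
In particular, $\omega_n^{(2)}$ is the $n$th KdV frequency. It extends continuously to $L^1_0$ (see \cite{KM}, or Section \ref{sec:formulas}). If $q$ has nonzero mean, these symbols refer to $q-\int q$.

Bambusi, Kappeler and Paul \cite{BKP} considered the states
\begin{equation}\label{data}
b_j=\frac{\beta(j/N)}{4N^2},\qquad a_j=1+\frac{\alpha(j/N)}{4N^2},\qquad \alpha,\beta\in C_0^2(\T).
\end{equation}
Let $u_\pm=-\alpha/2\mp\beta/4$. The potentials used in \cite{BKP} are $4u_\pm(2x)$, of period $1/2$. In our normalization, the edge asymptotics of \cite[Theorem 1.1]{BKP} read
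\begin{equation}\label{old}
\omega_n^{N,\pm}=\frac{2\pi n}N-\frac{\omega_n^{(2)}(u_\pm)}{24N^3}+O\Big(\frac1{N^3}\Big(\frac{n^2L}{M^{1/2}}+\frac1{L^{5/2}}\Big)\Big),\qquad n\le L,
\end{equation}
with cutoffs $M\le N^{1/3}$ and $L\le M^{1/3}$. So $n\le N^{1/9}$, and the error bound is never better than $N^{-3-1/6}$. For $L<n\le M$ that theorem gives an error $O(n^3/N^3)$. For $n>M$ it gives $2\sin(\pi n/N)$ with a relative error $O(M^{-2}\log M)$. Our first result covers the three regimes by a single formula.

\begin{theorem}\label{thm1}
For the states \eqref{data}, uniformly in $1\le n\le N/2$ and on bounded sets of $\alpha,\beta\in C_0^2(\T)$,
\begin{align}
\omega_n^{N,\pm}&=2\sin\frac{\pi n}N-\frac{\Omega_n^{(2)}(u_\pm)}{24N^3}+O\Big(\frac1{N^4}\Big),\label{main}\\
\omega_n^{N,\pm}&=2r\sin\frac{\pi n}N+O\Big(\frac1{n^3N^3}\Big).\label{bulk}
\end{align}
The error in \eqref{main} is optimal: for each fixed $n$ and each sign there are smooth $\alpha,\beta$ for which it is not $o(N^{-4})$.
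\end{theorem}

Hence the error in \eqref{old} is in fact $O(N^{-4}+n^5N^{-5})$ for all $n\le N/2$. For $n$ comparable to $N$, the error in \eqref{bulk} is $O(N^{-6})$.

The rate $N^{-4}$ does not depend on any smoothness. To an arbitrary state associate the step functions
\[
V_\pm(x)=N^2(2-a_{j-1}-a_j\mp b_j),\qquad j/N\le x<(j+1)/N .
\]

\begin{theorem}\label{thm2}
Let $R>0$. Uniformly in $1\le n\le N/2$ and in all states with
\begin{equation}\label{ball}
\sum_{j=1}^N\big(|b_j|+|a_j-1|\big)\le\frac RN ,
\end{equation}
one has, as $N\to\infty$,
\[
\frac{\omega_n^{N,\pm}}r=2\sin\frac{\pi n}N-\frac{\Omega_n^{(2)}(V_\pm)}{24N^3}+O\Big(\frac1{N^4}\Big).
\]
\end{theorem}

In \cite[Remark 1.3]{BKP} it is conjectured that the expansion up to order five involves the third Hamiltonian of the hierarchy. We prove this under the hypotheses of \cite{BKP}. With $\partial^{-1}$ denoting the primitive of mean zero, let
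\begin{equation}\label{uN}
u^N_\pm=u_\pm+\frac{\alpha'}{4N}+\frac1{N^2}\Big(\frac{u_\pm^2}{12}-\frac{u_\pm''}{24}-\frac{\alpha''}{16}+u_\pm'\,\partial^{-1}\Big(\frac{u_\pm}{12}+\frac\alpha8\Big)\Big).
\end{equation}

\begin{theorem}\label{thm3}
Let $\alpha,\beta\in C_0^2(\T)$. For the states \eqref{data}, $r=1-\frac1{32N^4}\int\alpha^2+o(N^{-4})$ and, uniformly in $1\le n\le N/2$,
\[
\frac{\omega_n^{N,\pm}}r=2\sin\frac{\pi n}N-\frac{\Omega_n^{(2)}(u^N_\pm)}{24N^3}+\frac{\Omega_n^{(3)}(u_\pm)}{1920N^5}+o\Big(\frac1{N^5}\Big).
\]
In particular, for fixed $n$,
\begin{equation}\label{five}
\omega_n^{N,\pm}=\frac{2\pi n}N-\frac{\omega_n^{(2)}(u^N_\pm)}{24N^3}+\frac1{N^5}\Big(\frac{\partial_{I_n}(\cH_3-10\cH_1^2)(u_\pm)}{1920}-\frac{\pi n}{16}\int_0^1\alpha^2\Big)+o\Big(\frac1{N^5}\Big).
\end{equation}
\end{theorem}

The same structure persists to all orders.

\begin{theorem}\label{thm4}
Let $\alpha,\beta\in C_0^\infty(\T)$. There are $u_{\pm,l}\in C^\infty(\T)$, $l\ge0$, the first three being the coefficients in \eqref{uN}, and odd holomorphic functions $\phi_{\pm,l}$ on $\{|\theta|<\pi\}$, $l\ge6$, with the following property. For $K\ge6$ put
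\[
u_\pm^{N,K}=\sum_{l=0}^K\frac{u_{\pm,l}}{N^l},\qquad
\phi_\pm^{N,K}(\theta)=2\sin\theta+\sum_{l=6}^K\frac{\phi_{\pm,l}(\theta)}{N^l}=\sum_{j\ge1}c^{N,K}_{\pm,j}(2\theta)^{2j-1}.
\]
Then for the states \eqref{data}, uniformly in $1\le n\le N/2$,
\[
\frac{\omega_n^{N,\pm}}r=\phi_\pm^{N,K}\Big(\frac{\pi n}N\Big)+\sum_{j=2}^K\frac{c^{N,K}_{\pm,j}}{N^{2j-1}}\,\Omega_n^{(j)}(u_\pm^{N,K})+O(N^{-K}).
\]
For fixed $n$, $\omega_n^{N,\pm}$ has a complete asymptotic expansion in powers of $1/N$.
\end{theorem}

\begin{remark}
For fixed $n$, Theorem \ref{thm4} says that $\omega_n^{N,\pm}$ is, up to $O(N^{-K})$, the $n$th frequency of the Hamiltonian $r\sum_{j\le K}c^{N,K}_{\pm,j}N^{1-2j}\cE_j$ at the potential $u^{N,K}_\pm$. Our results concern frequencies only. We do not study the angle variables.
\end{remark}

\emph{Outline of the proofs.} We use the quasimomentum $k$ as the independent variable. The spectral gaps then become vertical slits through the points $\pi m$, for Toda and for KdV alike, and only the heights of the slits depend on the state. These heights are compared in Section \ref{sec:spec}. In Section \ref{sec:formulas} we show that all the frequencies above come from one linear problem on the slit plane. Given a function $f$, one adds a correction so that the real part becomes constant on each slit, and the constants are the frequencies. The choice $f=2r\sin(k/N)$ gives Toda, and $f=(2k)^{2j-1}$ gives $\cE_j$. The hierarchy thus arises from the Taylor series of the sine. The leading order is treated in Section \ref{sec:lead}. Finer asymptotics of the heights are derived in Section \ref{sec:higher}, and the proofs are completed in Section \ref{sec:end}.

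\emph{Related work.} The closest work is \cite{BKP}, which rests on the spectral asymptotics of \cite{BKP2}. Its estimates are the ones reported in the recent survey \cite{BCM}. Birkhoff coordinates for large $N$ are studied in \cite{BM}, and the KdV limit of solutions of the infinite lattice in \cite{KL}. At the level of the equations of motion, the KdV hierarchy was related to the Toda hierarchy by Gieseker \cite{G}, and to higher order normal forms of FPU and Toda chains by Gallone, Ponno and Rink \cite{GPR}. The correction \eqref{uN} is of the type introduced by Kodama \cite{Ko}.

Slit domains were introduced into the theory of Hill's operator by Marchenko and Ostrovskii \cite{MO}; see \cite{KKu} for Jacobi matrices. Korotyaev and Kuksin \cite{KK} used them to study $\cH_2$ as a function of the actions. Theorem \ref{formulas} below is a form, adapted to these domains, of the classical description of frequencies as periods of normalized differentials of the second kind (cf.\ \cite{KP,BKP}). Renormalized frequencies of $\cH_2$ and $\cH_3$ were studied by Kappeler and Molnar \cite{KM}.

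\section{Spectral asymptotics}\label{sec:spec}

Throughout, $\e=1/N$ and $d(m)=\operatorname{dist}(m,N\Z)$. In asymptotic statements $N$ is large.

\emph{Slits and actions.} Let $\Delta(\lambda,q)$ be the discriminant of $-\partial_x^2+q$. Let $\Delta_N(\mu)$ be that of
\begin{equation}\label{jac}
a_{j-1}y(j-1)+b_jy(j)+a_jy(j+1)=\mu y(j).
\end{equation}
The quasimomentum is defined by $2\cos k=\Delta(\lambda,q)$, respectively $2\cos k=(-1)^N\Delta_N(\mu)$. It maps the upper half plane conformally onto the first quadrant, respectively the half strip $\{0<\Re k<\pi N,\ \Im k>0\}$, with the slits $\pi m+i[0,h_m]$ removed \cite{MO,KKu}. The $m$th band is mapped onto $[\pi(m-1),\pi m]$. On the $m$th gap, $k=\pi m+iv$, where $2\cosh v$ is the modulus of the discriminant, and $h_m=\max v$. The actions are \cite{FM,HK,KP}
\begin{equation}\label{actions}
I_m=\frac2\pi\int_{m\text{th gap}}v\,d\lambda\quad\text{(KdV)},\qquad I_m=\frac1\pi\int_{m\text{th gap}}v\,d\mu\quad\text{(Toda)}.
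\end{equation}
We write $s_m(q)$, respectively $s^N_m$, for $h_m^2$. We extend $s(q)$ to an even sequence on $\Z$ with $s_0=0$. We extend $s^N$ to an even $2N$-periodic sequence with $s^N_0=s^N_N=0$. Adding a constant to $q$ does not change $s(q)$.

Replacing $b$ by $-b$ turns $\Delta_N(\mu)$ into $(-1)^N\Delta_N(-\mu)$ and preserves $\cH$. It therefore exchanges the indices $n$ and $N-n$ in $s^N_n$, $I_n$ and $\omega_n^N$. So it suffices to prove the theorems for the sign $-$, which we usually omit.

\emph{Transfer matrices.} Assume \eqref{ball}, so that $\|V\|_{L^1}\le2R$, and let $V_j=V(j\e)$. Put
\[
\lambda=\kappa^2,\qquad \mu=-2\cos\e\kappa=-2+\e^2\ell,\qquad \nu=\max(1,|\kappa|).
\]
In the variables $y_j=(-1)^jy(j)$ and $\tilde y_j=a_{j-1}(y_j-y_{j-1})/\e$, equation \eqref{jac} has the transfer matrices
\begin{equation}\label{T}
T_j=\begin{pmatrix}1&\e/a_j\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \e(V_j-\ell)&1\end{pmatrix}\in SL_2(\R).
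\end{equation}
Let $M_N=T_{N-1}\cdots T_0$ and $D_N(\lambda)=\tr M_N=(-1)^N\Delta_N(\mu)$. Let $M(\lambda,q)$ be the monodromy matrix of Hill's equation. For the states \eqref{data} we have $T_j=T(j\e)$, where $T(x)$ is \eqref{T} with $a_j,V_j$ replaced by
\[
a(x)=1+\e^2A(x),\qquad V^\e(x)=u(x)+A(x)-A(x-\e),\qquad A=\alpha/4 .
\]

For $q$ in a bounded subset of $L^1$ and any $\eta>0$,
\begin{equation}\label{form}
\Big|\int q|y|^2\Big|\le\eta\|y'\|_{L^2}^2+C_\eta\|y\|_{L^2}^2 ,
\end{equation}
and the analogous inequality holds on the lattice. Hence there is a uniform $\Lambda$ such that $\lambda=-\Lambda$ lies below all the spectra considered. Values of $D_N$ are only needed for $-\Lambda\le\lambda\le4N^2$.

We identify $(y,\tilde y)\in\R^2$ with $z=y+i\tilde y/\nu$, and all matrix norms refer to $|z|$. The matrix unit $e_{21}$ then has norm $1/\nu$. The free Hill propagator $\Pi_0(t)$ is multiplication by $e^{-i\kappa t}$ if $\lambda\ge1$. By Gronwall's inequality, on bounded subsets of $L^1$ the Hill propagators over subintervals of $[0,1]$ are bounded, and
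\begin{equation}\label{gron}
\|M(\lambda,q_1)-M(\lambda,q_2)\|\le C\nu^{-1}\|q_1-q_2\|_{L^1}.
\end{equation}

\begin{lemma}\label{compare}
Assume \eqref{ball} and $-\Lambda\le\lambda\le4N^2$. The products $T_j\cdots T_i$, $0\le i\le j<N$, are uniformly bounded. There is a matrix $G_0=I+O(\e\nu)$ with bounded inverse such that $G_0^{-1}M_NG_0=M(\lambda,V)+O(\e)$.
\end{lemma}

\begin{proof}
Let $G_0$ map $(y(0),y'(0))$ to $(y(0),(y(0)-y(-\e))/\e)$ for solutions of $-y''=\lambda y$, that is,
\[
G_0=\begin{pmatrix}1&0\\(1-\cos\e\kappa)/\e&\sin(\e\kappa)/(\e\kappa)\end{pmatrix}.
\]
Its inverse is bounded since $|\e\kappa|\le2$. If $a_j=1$ and $V_j=0$, then $G_0^{-1}T_jG_0=\Pi_0(\e)$. In general \eqref{T} gives
\[
G_0^{-1}T_jG_0=\Pi_0(\e)+\e V_je_{21}+O\big(\e^2|V_j|+|a_j-1|\big).
\]
Let $\Pi(t)$, $0\le t\le\e$, be the Hill propagator of the constant potential $V_j$. It is bounded, so $e_{21}\Pi(t)=e_{21}+O(\e)$, since the first component of a solution changes by the integral of the second. Also $\Pi_0(t)=I+O(\e\nu)$. Duhamel's formula gives $\Pi(\e)=\Pi_0(\e)+\e V_je_{21}+O(\e^2|V_j|)$.

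Now $\|\Pi_0(\e)\|\le1+C\e$ and $\sum\e|V_j|\le2R$, so the products are bounded. The error terms add up to $O(\e)$, and telescoping proves the claim.
\end{proof}

A matrix $M\in SL_2(\R)$ acts as $z\mapsto\mathsf az+\mathsf b\bar z$, with $|\mathsf a|^2-|\mathsf b|^2=1$ and $\tr M=2\Re\mathsf a$. The logarithm $v(M)$ of its spectral radius thus satisfies $\sinh^2v=(|\mathsf b|^2-(\Im\mathsf a)^2)_+$. For a monodromy matrix it equals $v$ on the gaps and vanishes on the bands. If $M'\in SL_2(\R)$ and $\|M-M'\|\le\delta$, then
\begin{equation}\label{lyap}
v(M)^2\le|\mathsf b|^2,\qquad |v(M)^2-v(M')^2|\le C\delta\,(|\mathsf b|+\delta).
\end{equation}
Indeed, $t\mapsto\sinh^2\sqrt t$ has derivative at least $1$. Moreover, unless both exponents vanish, the four numbers $|\mathsf b|,|\mathsf b'|,|\Im\mathsf a|,|\Im\mathsf a'|$ are at most $|\mathsf b|+C\delta$.

By \eqref{gron} with $q_2=0$, the matrix $M(\lambda,q)$ has $\mathsf b=O(1/\nu)$. The following improvement is proved in Appendix \ref{app}.

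\begin{lemma}\label{diag}
Let $p\ge1$, and let $q,\alpha,\beta$ be bounded in $C^p(\T)$. After conjugation by real matrices which are uniformly bounded together with their inverses, $M(\lambda,q)$ and, for $\lambda\le4N^2$, $M_N$ have $\mathsf b=O(\nu^{-p-1})$.
\end{lemma}

Next we match the gaps. Let $\zeta_1<\zeta_2<\dots$ be the zeros of $\Delta(\cdot,q)$, one in each band, and let $J_m=[\zeta_m,\zeta_{m+1}]$. The $\zeta_m$ are the eigenvalues for the Floquet multiplier $i$. By \eqref{form} with $\eta=1/2$ and the min--max principle,
\[
\tfrac12\pi^2(m-\tfrac12)^2-C\le\zeta_m\le\tfrac32\pi^2(m-\tfrac12)^2+C .
\]
Hence $\nu\asymp m$ on $J_m$, and $J_m\subset[-\Lambda,4N^2]$ if $m\le N/2$.

\begin{lemma}\label{match}
Let $D$ be $D_N$ or another Hill discriminant. If $|D-\Delta(\cdot,q)|<1$ on $[-\Lambda,\zeta_{m+1}]$, then $J_m$ contains the $m$th gap of $D$ and meets no other gap.
\end{lemma}

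\begin{proof}
A discriminant runs monotonically between $2$ and $-2$ on each band. Suppose its modulus is less than $1$ at a point $\zeta$, and let $t\in\{1,2\}$. Then the index of the band containing $\zeta$ is the maximal number of points of $[-\Lambda,\zeta]$ at which the discriminant is alternately $\ge t$ and $\le-t$. An alternating sequence with $t=2$ for one of our two functions is one with $t=1$ for the other. So $\zeta_m$ and $\zeta_{m+1}$ are interior points of the bands of $D$ with indices $m$ and $m+1$.
\end{proof}

\begin{proposition}\label{heights}
The following estimates hold uniformly for $m\ge1$.
\begin{itemize}
\item[(i)] On bounded subsets of $L^1$, $s_m(q)=O(m^{-2})$ and $|s_m(q_1)-s_m(q_2)|\le Cm^{-2}\|q_1-q_2\|_{L^1}$.
\item[(ii)] Under \eqref{ball}, $s^N_m=s_m(V)+O(\e/m)$ for $m\le N/2$, and $s^N_m=O(d(m)^{-2})$ for $m<N$.
\item[(iii)] For $q,\alpha,\beta$ bounded in $C^p$, $s_m(q)=O(m^{-2p-2})$, and $s^N_m=O(d(m)^{-2p-2})$ for $m<N$.
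\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{match}, the squared heights to be compared are maxima of $v^2$ over the same interval $J_m$. We apply \eqref{lyap} there. For (i), take $\delta=C\|q_1-q_2\|_{L^1}/\nu$, after cutting the segment from $q_1$ to $q_2$ into pieces short enough for Lemma \ref{match}. For (ii), take $\delta=C\e\le C/\nu$ from Lemma \ref{compare}. For (iii), use Lemma \ref{diag}. The range $N/2<m<N$ follows from the symmetry $b\mapsto-b$.
\end{proof}

\section{Formulas for the frequencies}\label{sec:formulas}

\emph{One slit.} Fix $h_*\ge1$ and let $U=\{w:|\Re w|<1,\ |\Im w|<h_*+2\}$. Let $\Gamma$ be the positively oriented boundary of the rectangle $|\Re w|\le\frac12$, $|\Im w|\le h_*+1$. We use two Banach spaces of even holomorphic functions that are real on the real axis: $\mathcal X$ on $U$, with the supremum norm, and $\mathcal Y$ on $\C\setminus\overline U$, with the norm $\sup|w^2g(w)|$.

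For $0\le\sigma\le h_*^2$, the function $\varrho_\sigma(w)=w\sqrt{1+\sigma/w^2}$ is odd and holomorphic off the slit $i[-\sqrt\sigma,\sqrt\sigma]$. For $\psi\in\mathcal X$ and $w$ outside $\Gamma$, define
\[
\langle\psi\rangle_\sigma=\frac1{2\pi i}\oint_\Gamma\frac{\psi(z)}{\varrho_\sigma(z)}\,dz,\qquad
\cT_\sigma\psi(w)=\langle\psi\rangle_\sigma+\frac{\varrho_\sigma(w)}{2\pi i}\oint_\Gamma\frac{\psi(z)\,dz}{\varrho_\sigma(z)(z-w)}.
\]
The function $\cT_\sigma\psi$ is even and vanishes at infinity. By Montel's theorem, $\cT_\sigma:\mathcal X\to\mathcal Y$ is compact. Both $\cT_\sigma$ and $\langle\cdot\rangle_\sigma$ are holomorphic in $\sigma$ near $[0,h_*^2]$. Moreover
\[
\cT_0=0,\qquad \cT_\sigma1=0,\qquad \langle\psi\rangle_0=\psi(0),\qquad\langle1\rangle_\sigma=1 .
\]
In particular $\|\cT_\sigma\|\le C\sigma$.

By Cauchy's formula, $\cT_\sigma\psi$ continues to the complement of the slit. Inside $\Gamma$ it satisfies $\psi+\cT_\sigma\psi=\langle\psi\rangle_\sigma+\varrho_\sigma\varphi$, where $\varphi$ is holomorphic, odd and real on the real axis. On the slit, $\varrho_\sigma$ is real and $\varphi$ is imaginary. Therefore
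\begin{equation}\label{oneslit}
\Re(\psi+\cT_\sigma\psi)=\langle\psi\rangle_\sigma\quad\text{on both sides of the slit.}
\end{equation}
The maximum principle then gives $|\Re\cT_\sigma\psi|\le C\sigma\|\psi\|$ on $\C$.

\emph{Many slits.} Let $s=(s_m)_{m\in\Z}$ with $0\le s_m\le h_*^2$, and put $S_m=\pi m+i[-\sqrt{s_m},\sqrt{s_m}]$. Let $\cT(s)$ act on sequences by $\cT_{s_m}$ in the $m$th component. Define $\cC:\ell^\infty(\mathcal Y)\to\ell^\infty(\mathcal X)$ by
\[
(\cC g)_n(w)=\frac12\sum_{m\ne n}\big(g_m(\pi(n-m)+w)+g_m(\pi(n-m)-w)\big).
\]
Its $(n,m)$ entry has norm $O(|n-m|^{-2})$. For $f$ holomorphic and real on the real axis, let
\[
f_m(w)=\tfrac12\big(f(\pi m+w)+f(\pi m-w)\big)-f(\pi m),\qquad [f]_s=\sup_m s_m\|f_m\|_{\mathcal X}.
\]
We consider the linear equation
\begin{equation}\label{system}
g=\cT(s)\big((f_m)_m+\cC g\big),\qquad g\in\ell^\infty(\mathcal Y).
\end{equation}
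Given a solution, put $F(k)=f(k)+\sum_mg_m(k-\pi m)$. This function is holomorphic off the slits and real on the real axis. Odd functions of $k-\pi n$ that are real on the real axis are imaginary on $S_n$. So by \eqref{oneslit}, $\Re F$ is constant on $S_n$, with value
\begin{equation}\label{W}
W_n[f;s]=f(\pi n)+W_n^*[f;s],\qquad W_n^*[f;s]=\langle f_n+(\cC g)_n\rangle_{s_n}.
\end{equation}
For \eqref{system} and \eqref{W}, $f$ need only be defined on the sets $\pi m+U$ with $s_m\ne0$ or $m=n$.

Let $\mathcal S$ be the set of sequences with $s_0=0$ and $0\le s_m\le h_*^2m^{-2}$ for $m\neq0$.

\begin{lemma}\label{invert}
\begin{itemize}
\item[(i)] For $s\in\mathcal S$, the operator $1-\cT(s)\cC$ has a uniformly bounded inverse on $\ell^\infty(\mathcal Y)$.
\item[(ii)] If $s$ is $2N$-periodic, it is invertible on the space of $2N$-periodic sequences.
\item[(iii)] In (ii), the inverse is bounded uniformly for large $N$ if $s_0=s_N=0$ and $s_m\le h_*^2d(m)^{-2}$ for $m\notin N\Z$.
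\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (ii), $\cT(s)\cC$ is compact, so invertibility follows from injectivity. Let $g=\cT(s)\cC g$ and let $F$ be as above with $f=0$. Then $\Re F$ is continuous on $\C$ and constant on each slit. In case (i) it tends to $0$ at infinity. In case (ii) it is periodic and tends to $0$ as $|\Im k|\to\infty$.

Suppose $\Re F$ has a positive maximum. By the maximum principle it is attained on a slit $S_m$ with $s_m>0$. Write $k=\pi m+\frac12\sqrt{s_m}(\xi-\xi^{-1})$. Then $F$ is holomorphic in an annulus $1<|\xi|<1+\delta$, so the mean of $\Re F$ over $|\xi|=t$ does not depend on $t$. Letting $t\to1$ shows that this mean equals the maximum. Hence $\Re F$ is constant, a contradiction.

The same argument applies to $-F$, so $F=0$. Each $g_m$ is then entire and vanishes at infinity, so $g=0$. The uniformity in (i) follows because $\mathcal S$ is compact in $\ell^\infty$.

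For (iii), divide $\Z$ into the blocks $-N/2<m-P\le N/2$, $P\in N\Z$. Write $\cC=\cC_0+\cC_1$, where $\cC_0$ retains the entries with both indices in one block. By (i), applied to each block, $1-\cT(s)\cC_0$ has a uniformly bounded inverse. Finally,
\[
\|\cT(s)\cC_1\|\le C\max_{1\le d\le N/2}d^{-2}(1+N/2-d)^{-1}=O(1/N).\qedhere
\]
\end{proof}

In cases (i) and (iii), equations \eqref{system} and \eqref{W} together with $f_n(0)=0$ give
\begin{equation}\label{apriori}
\|g\|+\sup_n|W_n^*[f;s]|\le C[f]_s,\qquad \|g_m\|\le Cs_m\big(\|f_m\|+[f]_s\big).
\end{equation}
We shall use that $\|f_m\|\le C\sup_{\pi m+U}|f''|$.

Now let $f=(2k)^{2j-1}$ with $j\ge2$, so that $\|f_m\|\le C|m|^{2j-3}$. Let $s,s'\in\mathcal S$ have $[f]_s$ and $[f]_{s'}$ bounded, and let $g,g'$ be the corresponding solutions. Then
\[
(1-\cT(s)\cC)(g-g')=(\cT(s)-\cT(s'))\big((f_m)_m+\cC g'\big).
\]
With $\delta=\sup_m|m|^{2j-3}|s_m-s'_m|$, this yields
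\begin{equation}\label{stab}
\sup_n\big|W_n^*[f;s]-W_n^*[f;s']\big|\le C\delta,\qquad
\|g_m-g_m'\|\le C\big(|m|^{2j-3}|s_m-s_m'|+s_m\delta\big).
\end{equation}

If $s$ is even and $f$ is odd, uniqueness gives $g_{-m}=-g_m$. Then $F$ is odd and $\Re F=0$ on the imaginary axis. If in addition $s$ is $2N$-periodic and $f$ is $2\pi N$-periodic, then also $\Re F=0$ on the line $\Re k=\pi N$.

\begin{theorem}\label{formulas}
(i) For every state of the Toda chain and $0<n<N$,
\[
\omega^N_n=r\,W_n[2\sin(k/N);s^N].
\]
(ii) For $j\ge2$, $q\in H_0^{j-1}$ and $n\ge1$,
\[
\omega_n^{(j)}(q)=W_n[(2k)^{2j-1};s(q)].
\]
\end{theorem}

\begin{proof}
(i) Both sides are continuous, so we may assume that all gaps are open. Let $\delta$ denote the derivative along a curve in the symplectic leaf, taken at fixed $\mu$. The function $F(k(\mu))\,\delta k(\mu)$ is holomorphic in the upper half plane. It has at most inverse square root singularities at the ends of the bands.

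On the bands both factors are real. On the two half lines outside the spectrum both are imaginary. On the $m$th gap, $\delta k=i\,\delta v$ and $\Re F=W_m$. By \eqref{actions}, the imaginary part of the integral over a large real interval is thus $\pi\sum_mW_m\,\delta I_m$.

Let $L$ be the periodic $N\times N$ Jacobi matrix of \eqref{jac}. Then $\Delta_N-2=r^{-N}\det(\mu-L)$ and $\cH=\frac12\tr L^2$. Hence, as $\mu\to\infty$,
\[
k=\pi N+i\Big(N\log\frac\mu r-\frac{\tr L}\mu-\frac{\cH}{\mu^2}+O(\mu^{-3})\Big).
\]
It follows that $\delta k=-i\mu^{-2}\delta\cH+O(\mu^{-3})$ and $F=-i\mu/r+O(1)$. The integral over a large semicircle therefore tends to $-i\pi\,\delta\cH/r$. By Cauchy's theorem, $\delta\cH=r\sum W_m\,\delta I_m$. Since the $dI_m$ are linearly independent, (i) follows.

(ii) We have $H^{j-1}\subset C^{j-2}$. By Proposition \ref{heights}, $|m|^{2j-3}s_m(q)=O(1/|m|)$ locally uniformly. By \eqref{stab}, the right hand side is therefore continuous on $H_0^{j-1}$. By density we may assume that exactly the first $n_0\ge n$ gaps are open.

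Such potentials form an analytic manifold on which $dI_1,\dots,dI_{n_0}$ are independent \cite{KP}. We vary $q$ in this manifold. There $dk$ is an abelian differential on a hyperelliptic curve of fixed genus, depending analytically on $q$. So $\delta k$ is regular at the closed gaps, and the series \eqref{kexp} and \eqref{lexp} converge near infinity and may be differentiated.

As before, the real interval contributes $\frac\pi2\sum W_m\,\delta I_m$ to $\Im\oint F\,\delta k\,d\lambda$. On the semicircle,
\[
F=(2k)^{2j-1}+O(k^{-2}),\qquad \delta k\,d\lambda=-2\sum_{l\ge1}\delta\cE_l\,(2k)^{-2l}\,dk ,
\]
and $k$ moves from the positive real to the positive imaginary axis. The terms $k^{2j-1-2l}dk$ with $l\ne j$ integrate to even powers of $k$, which are real at both ends. The term $l=j$ contributes $-\frac\pi2\delta\cE_j$ to the imaginary part. Hence $\delta\cE_j=\sum W_m\,\delta I_m$.
\end{proof}

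By \eqref{stab} and Proposition \ref{heights}(i), the formula $\Omega_n^{(2)}(q)=W_n^*[(2k)^3;s(q)]$ extends $\Omega_n^{(2)}$ continuously to $L^1$. On bounded subsets of $L^1$,
\begin{equation}\label{lip}
\sup_n|\Omega_n^{(2)}(q)|\le C,\qquad\sup_n|\Omega_n^{(2)}(q_1)-\Omega_n^{(2)}(q_2)|\le C\|q_1-q_2\|_{L^1}.
\end{equation}

\section{Leading order asymptotics}\label{sec:lead}

Assume \eqref{ball}. From now on $f=2\sin\e k$, and $g$ solves \eqref{system} with $s=s^N$. Since $f_m(w)=2\sin(\pi m\e)(\cos\e w-1)$, we have $\|f_m\|\le C\e^3d(m)$. Proposition \ref{heights}(ii) and \eqref{apriori} give
\begin{equation}\label{gm}
\|g_m\|\le C\e^3d(m)\,s^N_m .
\end{equation}
We separate the slits belonging to the left edge from the others. Put
\[
\hat s_m=\begin{cases}s^N_m,&|m|\le N/2,\\0,&|m|>N/2,\end{cases}\qquad E_N(k)=\sum_{|m|>N/2}g_m(k-\pi m).
\]
Then $\hat s\in\mathcal S$, and $(g_m)_{|m|\le N/2}$, extended by zero, solves \eqref{system} for $\hat s$ and $f+E_N$. Let $\|E_N\|$ be the supremum of $|E_N|$ over the sets $\pi n+U$, $|n|\le N/2$. Theorem \ref{formulas} and \eqref{apriori} yield, for $1\le n\le N/2$,
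\begin{equation}\label{split}
\omega_n^N/r=W_n[f+E_N;\hat s]=2\sin\pi n\e+W_n^*[f;\hat s]+O(\|E_N\|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{gm}, $\|g_m\|\le C\e^3/d(m)$ for $m\notin N\Z$, and $g_m=0$ otherwise. The terms of $E_N$ with $d(m)\ge N/4$ therefore contribute $O(\e^4)$. For the remaining terms, $|m-n|\ge|m|/3$ whenever $|n|\le N/2$. They contribute at most $C\e^3\sum_{|m|>N/2}m^{-2}$. Hence $\|E_N\|=O(\e^4)$.

Write $f=2\e k-\frac{\e^3}{24}(2k)^3+\tilde f$. The linear term does not contribute to $W_n^*$. Since $\|\tilde f_m\|\le C\e^5|m|^3$, we have $[\tilde f]_{\hat s}=O(\e^4)$. Finally, Proposition \ref{heights}(i),(ii) gives $\sup_m|m||\hat s_m-s_m(V)|=O(\e)$. By \eqref{stab},
\[
W_n^*[(2k)^3;\hat s]=\Omega_n^{(2)}(V)+O(\e).
\]
The claim follows from \eqref{split} and \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of \eqref{main} and \eqref{bulk}]
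The states \eqref{data} satisfy \eqref{ball}, and $\|V-u\|_{L^1}=O(\e)$. The sum $\e\sum_j\alpha(j\e)$ is $O(\e^2)$ on bounded subsets of $C_0^2$. By approximation with trigonometric polynomials, it is $o(\e^2)$ for fixed $\alpha$. Expanding $\log r$ gives $r=1+O(\e^4)$ uniformly, as well as the formula for $r$ in Theorem \ref{thm3}. Now \eqref{main} follows from Theorem \ref{thm2} and \eqref{lip}.

For \eqref{bulk}, Proposition \ref{heights}(iii) with $p=1$ and \eqref{gm} give $\|g_m\|\le C\e^3d(m)^{-3}$. For $P\in N\Z$, oddness and periodicity give $g_{P-l}=-g_{P+l}$. By Cauchy's estimate, $|g_m'(w)|\le C\|g_m\||\Re w|^{-3}$ for $|\Re w|\ge2$. So for $k\in\pi n+U$ and $1\le l\le\frac12|n-P|$ with $l\le N/2$,
\begin{equation}\label{pair}
\big|g_{P+l}(k-\pi P-\pi l)+g_{P-l}(k-\pi P+\pi l)\big|\le C\e^3l^{-2}|n-P|^{-3}.
\end{equation}
In $(\cC g)_n$, use \eqref{pair} for the terms with $d(m)\le n/2$, and $\|g_m\|\le C\e^3n^{-3}$ for the others. This gives $\|(\cC g)_n\|\le C\e^3n^{-3}$. Also $|\langle f_n\rangle_{s^N_n}|\le Cs^N_n\|f_n\|\le C\e^3n^{-3}$. Together with \eqref{W}, this proves \eqref{bulk}.
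\end{proof}

The same splitting, applied to $E_N$ at $d(m)=N/4$, shows that for the states \eqref{data}
\begin{equation}\label{far}
\|E_N\|=O(\e^6).
\end{equation}

\section{Higher order spectral asymptotics}\label{sec:higher}

\begin{proposition}\label{second}
For $\alpha,\beta\in C_0^2(\T)$, one has $\sup_m|m||\hat s_m-s_m(u^N)|=o(\e^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the defect.} Let $\nu\le CN^{1/2}$. Let $Y(x)$ be the fundamental matrix of $-y''+V^\e y=\lambda y$ with $Y(0)=I$. Let $G(x)$ be the matrix which, for solutions $y$, maps
\[
(y(x),y'(x))\longmapsto\big(y(x),\ a(x-\e)(y(x)-y(x-\e))/\e\big).
\]
It is periodic in $x$, and $G=I+O(\e\nu)$. Put $Z=GY$. For the column of $Z$ given by a solution $y$, \eqref{T} shows that
\begin{equation}\label{defect}
T(x)Z(x)-Z(x+\e)=\e\,\mathfrak r(x)\begin{pmatrix}\e/a(x)\\1\end{pmatrix},
\end{equation}
where
\begin{align*}
\mathfrak r(x)={}&V^\e(x)y(x)-\e^{-2}\big(y(x+\e)+y(x-\e)-2\cos(\e\kappa)\,y(x)\big)\\
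&-A(x)\big(y(x+\e)-y(x)\big)+A(x-\e)\big(y(x)-y(x-\e)\big).
\end{align*}
By Duhamel's formula,
\[
y(x+\e)+y(x-\e)-2\cos(\e\kappa)\,y(x)=\int_{-\e}^\e\frac{\sin\kappa(\e-|t|)}\kappa\,(V^\e y)(x+t)\,dt .
\]
Since $V^\e\to u$ in $C^2$, Taylor's formula gives $\mathfrak r=O(\e^2\nu^2)$ for initial data of norm one. For bounded $\lambda$ it gives, uniformly in $x$,
\[
\e^{-2}\mathfrak r=-\tfrac1{12}\big((uy)''-\lambda uy\big)-(Ay')'+o(1)=\rho_1y+\rho_2y'+o(1).
\]
Here, with $\tau=\partial^{-1}(u/6+A)$,
\[
\rho_1=-\tfrac1{12}(u''+u^2-2\lambda u)-A(u-\lambda),\qquad\rho_2=-\tau''.
\]
Telescoping \eqref{defect}, we obtain
\begin{equation}\label{tele}
M_NG(0)-G(0)Y(1)=\sum_{j=0}^{N-1}T_{N-1}\cdots T_{j+1}\big(T_jZ(j\e)-Z(j\e+\e)\big).
\end{equation}

\emph{Step 2: a uniform bound.} Each term in \eqref{tele} has norm $O(\e^3\nu)$. So $M_N$ is conjugate to $M(\lambda,V^\e)+O(\e^2\nu)$. Lemma \ref{match} applies by Lemma \ref{compare} and \eqref{gron}. For $1\le m\le N^{1/2}$, Lemma \ref{diag} with $p=2$ and \eqref{lyap} give
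\[
|\hat s_m-s_m(V^\e)|\le C\e^2m\,(m^{-3}+\e^2m)\le C\e^2m^{-2}.
\]
For $m>N^{1/2}$ the same bound holds, because both terms are $O(m^{-6})$. Since $\|V^\e-u^N\|_{L^1}=O(\e^2)$, Proposition \ref{heights}(i) gives $|\hat s_m-s_m(u^N)|\le C\e^2m^{-2}$ for all $m\geq1$. It remains to show that this difference is $o(\e^2)$ for each fixed $m$.

\emph{Step 3: bounded $\lambda$.} Let $\mathcal M(x)$ be the monodromy matrix of $u$ with base point $x$, and let $\chi=\mathcal M_{12}$. Then $\chi$ is the $L^2$ gradient of $\Delta(\lambda,\cdot)$ at $u$. The equation $\mathcal M'=[\mathcal A,\mathcal M]$, with $\mathcal A=\left(\begin{smallmatrix}0&1\\u-\lambda&0\end{smallmatrix}\right)$, gives
\[
2\mathcal M_{22}=\Delta(\lambda,u)+\chi',\qquad \chi'''=4(u-\lambda)\chi'+2u'\chi .
\]
Multiply \eqref{tele} by $G(0)^{-1}$ and take the trace. The right hand side is a Riemann sum, and we find
\[
\e^{-2}\big(D_N(\lambda)-\Delta(\lambda,V^\e)\big)\to\int_0^1(\mathcal M_{12}\rho_1+\mathcal M_{22}\rho_2)=\int_0^1\chi\,(\rho_1-\tfrac12\rho_2').
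\]
Here $\rho_1-\frac12\rho_2'=-\frac1{12}u^2+\frac12A''-Au+\lambda\tau'$. Integrating the third order equation for $\chi$ against $\tau$ gives
\[
\int\chi\,\lambda\tau'=\int\chi\,\big(-\tfrac14\tau'''+u\tau'+\tfrac12u'\tau\big).
\]
So the limit equals $\int\chi\,\tilde u_2$, where
\[
\tilde u_2=\tfrac1{12}u^2-\tfrac1{24}u''+\tfrac14A''+\tfrac12u'\tau
\]
does not depend on $\lambda$. Now $V^\e=u+\e A'-\frac12\e^2A''+o(\e^2)$, so $V^\e+\e^2\tilde u_2=u^N+o(\e^2)$ in $C^0$. Hence $D_N(\lambda)=\Delta(\lambda,u^N)+o(\e^2)$, locally uniformly in $\lambda$. Since $2\cosh h_m$ is the maximum of the modulus of the discriminant on $J_m$, the claim follows.
\end{proof}

\begin{proposition}\label{all}
For $\alpha,\beta\in C_0^\infty(\T)$ there are $u_l\in C^\infty(\T)$, beginning with the coefficients in \eqref{uN}, such that for all $K\ge2$ and all $p\geq0$,
\[
\sup_m|m|^p|\hat s_m-s_m(u^{N,K})|=O(\e^K).
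\]
\end{proposition}

\begin{proof}
We first work with formal series in $\e$ whose coefficients are smooth and periodic in $x$ and polynomial in $\lambda$. We construct such series $G=I+O(\e)$, with $\det G=1$, and
\[
\mathcal Q=V^\e-\lambda+\sum_{l\ge2}\e^l\big(\tilde u_l(x)-\Phi_l(\lambda)\big),
\]
such that
\begin{equation}\label{conj}
G(x+\e)^{-1}T(x)G(x)=\Pi(x).
\end{equation}
Here $\Pi(x)$ is the propagator of $y''=\mathcal Qy$ from $x$ to $x+\e$. Both sides of \eqref{conj} are $I+\e\mathcal A+O(\e^2)$ and have determinant one.

Suppose that the left side exceeds the right side by $\e^{l+1}\mathsf R+O(\e^{l+2})$, where $l\ge2$. Then $\tr\mathsf R=0$. Replace $G$ by $G\exp(\e^lX)$ with $X=\left(\begin{smallmatrix}\xi&\eta\\\gamma&-\xi\end{smallmatrix}\right)$, and add the $l$th term to $\mathcal Q$. This removes $\mathsf R$ provided
\[
X'+[X,\mathcal A]+(\tilde u_l-\Phi_l)e_{21}=\mathsf R .
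\]
The first row of this equation gives $\xi=\frac12(\mathsf R_{12}-\eta')$ and $\gamma=\xi'+(u-\lambda)\eta-\mathsf R_{11}$. What remains is
\begin{equation}\label{homol}
-\tfrac12\eta'''+2(u-\lambda)\eta'+u'\eta+\tilde u_l-\Phi_l=\mathsf R_{21}+\mathsf R_{11}'-\tfrac12\mathsf R_{12}''+(u-\lambda)\mathsf R_{12}.
\end{equation}
Suppose the right side has leading term $\lambda^e\psi(x)$ with $e\ge1$. The choice $\eta=-\frac12\lambda^{e-1}\partial^{-1}(\psi-\int\psi)$ and $\Phi_l=-\lambda^e\int\psi$ lowers its degree. After finitely many such steps a function of $x$ alone is left, and we take it as $\tilde u_l$.

The induction starts at $l=2$, with $\mathcal Q=V^\e-\lambda$ and with the matrix $G$ of the previous proof divided by $\sqrt{\det G}$. By \eqref{defect}, $\mathsf R$ is then the traceless part of $\left(\begin{smallmatrix}0&0\\\rho_1&\rho_2\end{smallmatrix}\right)$. Equation \eqref{homol} is solved by $\eta=-\tau/2$, $\Phi_2=0$ and the function $\tilde u_2$ found above. We define $\sum\e^lu_l$ as the Taylor series of $V^\e+\sum\e^l\tilde u_l$.

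Now truncate at order $K$ and put $\Phi(\lambda)=\lambda+\sum_{l=2}^K\e^l\Phi_l(\lambda)$. There are $C_K$ and $\delta>0$ such that for $\nu\le CN^\delta$ the following hold: $G=I+o(1)$, $\Phi(\lambda)=\lambda+O(\e)$, and, by Taylor's formula, \eqref{conj} holds up to $O(\e^{K+2}\nu^{C_K})$. Telescoping over the $N$ cells gives
\[
D_N(\lambda)=\Delta(\Phi(\lambda),u^{N,K})+O(\e^{K+1}\nu^{C_K}).
\]
Let $m\le N^\delta$, and take the intervals $J_m$ of $u^{N,K}$. The intervals $\Phi(J_m)$ and $J_m$ differ only within $O(\e)$ of the zeros $\zeta_m,\zeta_{m+1}$, where $|\Delta|<1$ because $\partial_\lambda\Delta$ is bounded. Taking maxima, we get $|\hat s_m-s_m(u^{N,K})|\le C\e^{K+1}m^{C_K}$.

We may decrease $\delta$ so that $\delta(C_K+p)\le1$. This proves the claim for $m\le N^\delta$. For $m>N^\delta$, both sequences decay faster than any power of $m$, uniformly in $N$, by Proposition \ref{heights}(iii).
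\end{proof}

\section{End of the proofs of Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm3}]
The formula for $r$ was obtained in Section \ref{sec:lead}. Write
\[
f=2\e k-\frac{\e^3}{24}(2k)^3+\frac{\e^5}{1920}(2k)^5+\tilde f,\qquad\|\tilde f_m\|\le C\e^7|m|^5 .
\]
Both $\hat s_m$ and $s_m(u)$ are $O(m^{-6})$, so $[\tilde f]_{\hat s}=O(\e^7)$. Since $\hat s_m\to s_m(u)$ for each $m$, we also have $\sup_m|m|^3|\hat s_m-s_m(u)|\to0$. By \eqref{stab}, Theorem \ref{formulas} and Proposition \ref{second},
\[
W_n^*[(2k)^3;\hat s]=\Omega_n^{(2)}(u^N)+o(\e^2),\qquad W_n^*[(2k)^5;\hat s]=\Omega_n^{(3)}(u)+o(1),
\]
uniformly in $n$. Inserting this and \eqref{far} into \eqref{split} proves the uniform expansion. Expanding the sine and $r$ gives \eqref{five}.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{thm1}]
Fix $n$ and let $\alpha,\beta$ be smooth. By Theorem \ref{thm3}, the error in \eqref{main} equals
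\[
-\frac1{96N^4}\,d\omega_n^{(2)}(u)[\alpha']+O(N^{-5}).
\]
The function $\omega_n^{(2)}$ is real analytic on $H_0^1$ and not constant, since it equals $(2\pi n)^3-6I_n$ up to terms of second order in the actions \cite{KP}. So there are $q,\psi\in C_0^\infty(\T)$ with $d\omega_n^{(2)}(q)[\psi]\ne0$. Take $\alpha=\partial^{-1}\psi$ and $\beta=4q+2\alpha$, so that $u=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By \eqref{gm} and Proposition \ref{heights}(iii), $\|g_m\|\le C_p\e^3d(m)^{-p}$ for every $p$.

\emph{Step 1: the distant slits.} For large $|k|$, write
\[
\sum_{|m|\le N/8}g_m(k-\pi m)=\sum_{i\ge1}\mathfrak m_i^-k^{-2i-1}.
\]
Only these powers occur, because the left side is odd and $O(k^{-2})$. Define $\mathfrak m_i^+$ in the same way from $g_{N-m}$, which is the solution for the state $(-b,a)$.

By Cauchy's estimate, the coefficient of $k^{-e}$ in $g_m(k-\pi m)$ is at most $\|g_m\|(\pi|m|+h_*+3)^e$ in modulus. Hence $\mathfrak m_i^\pm=O(\e^3)$. For $|k|\ge N$, the remainder of the series after $J$ terms is $O(\e^3|k|^{-2J-3})$.

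Let $E_N^0$ be the part of $E_N$ with $d(m)\le N/8$. Then $\|E_N-E_N^0\|=O(\e^p)$ for all $p$. The function $\phi_N^-(\theta)=2\sin\theta+E^0_N(N\theta)$ is odd, holomorphic and uniformly bounded on $|\theta|\le2$. By periodicity, it has there the uniform asymptotic expansion
\begin{equation}\label{phi}
\phi^-_N(\theta)\sim2\sin\theta+\sum_{i\ge1}\e^{2i+1}\Big(\sum_{l\ne0}\frac{\mathfrak m_i^-}{(\theta-2\pi l)^{2i+1}}+\sum_{l\in\Z}\frac{\mathfrak m_i^+}{((2l+1)\pi-\theta)^{2i+1}}\Big).
\end{equation}
Define $\phi_N^+$ by the symmetry $b\mapsto-b$, and write $\phi_N^\pm(\theta)=\sum_jc^N_{\pm,j}(2\theta)^{2j-1}$.

\emph{Step 2: reduction to the hierarchy.} In \eqref{split}, replace $f+E_N$ by $\phi_N^-(\e k)$. Since $\pi/2<2$, the Taylor remainder $\tilde f$ of this function after $K$ terms satisfies $\|\tilde f_m\|\le C\e^{2K+1}|m|^{2K-1}$ for $|m|\le N/2$. So $[\tilde f]_{\hat s}=O(\e^{2K+1})$. By \eqref{apriori}, \eqref{stab}, Theorem \ref{formulas} and Proposition \ref{all},
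\begin{align}
\omega_n^{N,\pm}/r&=\phi^\pm_N(\pi n\e)+\sum_{j=2}^Kc^N_{\pm,j}\,\e^{2j-1}\,\Omega_n^{(j)}(u_\pm^{N,K})+O(\e^K),\label{almost}\\
\mathfrak m_i^\pm&=\sum_{j=2}^Kc^N_{\pm,j}\,\e^{2j-1}\,\mathfrak m_{ij}(u_\pm^{N,K})+O(\e^K).\label{moments}
\end{align}
To define $\mathfrak m_{ij}(q)$, solve \eqref{system} for $s(q)$ and the function $(2k)^{2j-1}$. Then $\mathfrak m_{ij}(q)$ is the sum over all $m$ of the coefficients of $k^{-2i-1}$ in the translated components $g_m(k-\pi m)$ of that solution. For \eqref{moments} we used the componentwise bounds in \eqref{apriori} and \eqref{stab}, together with the rapid decay of the heights.

\emph{Step 3: analyticity.} Let $q_t=\sum_{l\le K}t^lu_{\pm,l}$. We claim that $\mathfrak m_{ij}(q_t)$ and $\Omega^{(j)}_n(q_t)$ are analytic at $t=0$.

The critical points $\dot\lambda_m$ of $\Delta(\cdot,q_0)$ are simple, one in each gap. For large $m$, apply Rouch\'e's theorem with the standard estimate $\Delta=2\cos\sqrt\lambda+O(e^{|\Im\sqrt\lambda|}|\lambda|^{-1/2})$. It shows that the $\dot\lambda_m(t)$ extend holomorphically to a disc in $t$ independent of $m$, on which $x_m(t)=\frac12(-1)^m\Delta(\dot\lambda_m(t),q_t)$ is uniformly bounded.

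Since $x_m(0)\ge1$, we have $\Re x_m>0$ on a smaller disc. There $s_m(q_t)=\arcosh^2x_m(t)$ is holomorphic and uniformly bounded. For real $t$ it is $O(m^{-p})$ for every $p$. By the two-constants theorem, this remains true for complex $t$ in a still smaller disc. As $\cT_\sigma$ is holomorphic in $\sigma$, the solution of \eqref{system} is holomorphic for small $t$, with uniformly rapidly decaying components. This proves the claim.

\emph{Step 4: induction.} Suppose that all $\mathfrak m_i^\pm$ have expansions in powers of $\e$ up to $O(\e^J)$. This holds for $J=3$. By \eqref{phi}, the functions $\phi_N^\pm$, and hence the $c^N_{\pm,j}$, have expansions up to $O(\e^{J+3})$. By \eqref{moments} with $K\ge J+6$ and Step 3, the $\mathfrak m_i^\pm$ then have expansions up to $O(\e^{J+6})$.

Consequently $\phi_N^\pm\sim2\sin\theta+\sum_{l\ge6}\e^l\phi_{\pm,l}$ on $|\theta|\le2$. Each $\phi_{\pm,l}$ is a finite linear combination of the sums over $l$ appearing in \eqref{phi}, and so is odd and holomorphic for $|\theta|<\pi$. Truncating this expansion in \eqref{almost} proves the formula of the theorem.

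Finally, Riemann sums of smooth periodic functions are exact up to any power of $\e$, so $r$ has a complete expansion. Together with Step 3, this gives the complete expansion for fixed $n$.
\end{proof}

\appendix
\section{Estimates of products}\label{app}

We prove Lemma \ref{diag} by the usual method of iterated adiabatic diagonalization. The means of $\alpha$ and $\beta$ play no role. For bounded $\nu$ there is nothing to prove, so let $\kappa_0\le\kappa\le2N$ with $\kappa_0$ large. Then $\sin\e\kappa\asymp\e\kappa$.

By \eqref{T}, the matrix $G_0^{-1}T(x)G_0$ acts as $z\mapsto\mathsf a(x)z+\mathsf b(x)\bar z$. Its coefficients satisfy the case $l=0$ of
\begin{equation}\label{ind}
\mathsf a=e^{-i\e\kappa}+O(\e/\kappa),\qquad\mathsf b=O(\e\kappa^{-l-1})\qquad\text{in }C^{p-l}(\T).
\end{equation}
Assume \eqref{ind} for some $l<p$. Put
\[
\mathsf c=\frac{\mathsf b}{2i\sin\e\kappa}=O(\kappa^{-l-2}),\qquad \mathsf c_+(x)=\mathsf c(x+\e),\qquad Q(x)z=z+\mathsf c(x)\bar z .
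\]
Multiply the matrix by $Q(x+\e)^{-1}$ on the left and by $Q(x)$ on the right. The new coefficients are given by
\begin{align*}
(1-|\mathsf c_+|^2)\,\tilde{\mathsf a}&=\mathsf a+\mathsf b\bar{\mathsf c}-\mathsf c_+(\bar{\mathsf a}\bar{\mathsf c}+\bar{\mathsf b}),\\
(1-|\mathsf c_+|^2)\,\tilde{\mathsf b}&=\mathsf a\mathsf c+\mathsf b-\mathsf c_+(\bar{\mathsf a}+\bar{\mathsf b}\mathsf c).
\end{align*}
We have $(e^{-i\e\kappa}-e^{i\e\kappa})\mathsf c+\mathsf b=0$. In $C^{p-l-1}$ we also have $\mathsf c_+-\mathsf c=O(\e\kappa^{-l-2})$ and $\mathsf a-\bar{\mathsf a}=O(\e\kappa)$. It follows that $\tilde{\mathsf a},\tilde{\mathsf b}$ satisfy \eqref{ind} with $l+1$ in place of $l$.

Since $Q$ is periodic, each step conjugates $M_N$ by $Q(0)$. After $p$ steps, each of the $N$ factors is a complex linear map of norm at most $1+C\e$, plus a term $O(\e\kappa^{-p-1})$. The antilinear part of their product is therefore $O(\kappa^{-p-1})$. This proves the lemma for $M_N$.

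For Hill's equation, take $\alpha=0$ and $\beta=4q$, fix $\lambda$ and let $N\to\infty$. Then $M_N\to M(\lambda,q)$ by Lemma \ref{compare} and \eqref{gron}, and the conjugating matrices converge along a subsequence. \qed

\end{document}
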